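\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}
\newcommand{\SHom}{\underline{\operatorname{Hom}}}
\newcommand{\SEnd}{\underline{\operatorname{End}}}
\newcommand{\SExt}{\underline{\operatorname{Ext}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
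\newtheorem{fact}[thm]{Fact}
\newtheorem{teor}{Theorem}
\renewcommand{\theteor}{\Alph{teor}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Jordan types and generalized line bundles]{Jordan types and moduli of generalized line bundles on primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Generalized line bundles, primitive multiple curves, Hilbert scheme of points, Abel map}
\subjclass[2020]{14D20; 14H60; 14C05}

\begin{abstract}
We give a short proof of Savarese's theorem on the components of the Simpson moduli space that contain stable generalized line bundles on a primitive multiple curve. When such a sheaf is written as a twisted ideal sheaf of a finite subscheme, its indices count the Jordan blocks of a nilpotent matrix. The components, their dimension and their generic tangent spaces then follow from linear algebra and the Abel map. The method also shows that the locus of stable generalized line bundles is always connected, which removes a hypothesis from the original theorem.
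\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the main theorem of Savarese's article \cite{Sa}. It describes the part of the moduli space of sheaves on a primitive multiple curve that is filled by stable generalized line bundles, and it extends the work of Chen and Kass on ribbons \cite{CK}. We prove it without classifying the stalks of these sheaves. We also prove the other two theorems stated in the introduction of \cite{Sa}, on structure and on semistability. No result of \cite{Sa} or \cite{CK} is assumed.

\subsection*{Primitive multiple curves}
Let $\bK$ be an algebraically closed field of any characteristic. A \emph{primitive multiple curve} is an irreducible projective Cohen--Macaulay curve $X$ over $\bK$ such that $C=X_{\mathrm{red}}$ is smooth and the nilradical $\sN\subset\sO_X$ is locally principal. Its \emph{multiplicity} is the least $n$ with $\sN^n=0$. We leave aside the classical case $n=1$. Let $C_i$ be the subscheme defined by $\sN^i$, and put
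\[
g_i=1-\chi(\sO_{C_i}),\qquad \cC=\sN/\sN^2,\qquad \delta=-\deg\cC .
\]
A \emph{generalized line bundle} is a pure sheaf on $X$ that is free of rank one at the generic point. It has a generalized degree $D$ and a vector of indices $b=(b_1,\dots,b_{n-1})$, both recalled below.

The foundations of the theory of sheaves on $X$ are due to Dr\'ezet \cite{Dr}. On ribbons ($n=2$), Savarese and Viviani \cite{SV} have described the moduli of sheaves of every rank. For the curves coming from nilpotent Higgs bundles, the components were described by Bozec \cite{Bo}. For arbitrary $X$, the only proof of Theorem \ref{C} below that we know is that of \cite{Sa}. It goes through a normal form for the stalks, the stabilizers of the action of the Picard group, a vanishing theorem on blow-ups of $X$, and six kinds of explicit deformations. Our argument needs none of the first three, and uses two deformations.

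\subsection*{Main results and plan of the work}
Section \ref{Gen} lists the standard facts that we use. Section \ref{Glb} recalls the indices and contains the key observation, Lemma \ref{Jordan}: the $i$-th index of the ideal of a finite subscheme $W$ is the number of Jordan blocks of size at most $i$ of a local equation of $C$ acting on $\sO_W$.

Section \ref{Str} proves the structure theorem, which the later sections do not need. Write $\sT(\sF)$ for the torsion subsheaf of $\sF|_{C_{n-1}}$.

\begin{teor}\label{A}
Every generalized line bundle $\sF$ is isomorphic to $\sI_W\otimes\sL$, where $\sL$ is a line bundle and $\sI_W\subset\sO_X$ is the ideal of a finite subscheme $W\subset C_{n-1}$ such that $W\cap C$ is the schematic support of $\sT(\sF)$. Up to adding a Cartier divisor, $W$ depends only on the isomorphism classes of the stalks of $\sF$. Locally isomorphic generalized line bundles differ by tensor product with a line bundle.
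\end{teor}

Section \ref{Stab} proves the semistability criterion.

\begin{teor}\label{B}
A generalized line bundle with indices $b$ is semistable if and only if
\begin{equation}\label{ineq}\tag{$*$}
i\sum_{j=i}^{n-1}b_j-(n-i)\sum_{j=1}^{i-1}b_j\le\frac{in(n-i)}{2}\,\delta\qquad(1\le i\le n-1),
\end{equation}
and stable if and only if these inequalities are strict.
\end{teor}

Section \ref{Mod} proves the main theorem. Fix $D$, and let $\M$ be the moduli space of semistable sheaves on $X$ of generalized rank $n$ and generalized degree $D$. Let $Z_b\subset\M$ be the locus of stable generalized line bundles with indices $b$. Call an integer vector $b$ \emph{admissible} if the inequalities \eqref{ineq} are strict and
\[
0\le b_1\le\dots\le b_{n-1},\qquad \sum_{i=1}^{n-1} b_i\equiv D+\binom n2\delta\pmod n .
\]

\begin{teor}\label{C}
Assume $\delta>0$.
\begin{enumerate}
\item\label{C1} The locus $Z_b$ is non-empty exactly when $b$ is admissible. The closures $\bar Z_b$ of the non-empty loci are distinct irreducible components of $\M$, of dimension $g_n$. No other component contains a stable generalized line bundle.
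\item\label{C2} The union of the $Z_b$ is connected, if it is not empty. Hence so is the union of the $\bar Z_b$.
\item\label{C3} At a general point of $\bar Z_b$, the tangent space to $\M$ has dimension
\[
g_n+\sum_{i=\lfloor (n+1)/2\rfloor}^{n-1}b_i-\sum_{i=1}^{\lfloor (n-2)/2\rfloor}b_i .
\]
\end{enumerate}
\end{teor}

For $n\ge4$ and arbitrary $D$, part \eqref{C2} is obtained in \cite{Sa} only for $\delta$ sufficiently large. Its validity for all $\delta>0$ is stated as an expectation in \cite[\S5.1]{Sa}.

Several of our tools come from elsewhere. Studying a compactified Jacobian through the Abel map from the Hilbert scheme is the method of Altman and Kleiman \cite{AK}; see \cite{Ca} for this map in the setting of generalized line bundles. For plane curves over $\mathbb C$, Luan \cite{Lu} proved that the components of the Hilbert scheme of $m$ points of a non-reduced curve have dimension $m$ and are indexed by partitions. This is the closest predecessor of Proposition \ref{Hilb}. Luan's proof uses Brian\c con's theorem and Haiman's charts. Ours views a finite subscheme as a pair of commuting matrices, as in \cite[Chapter 1]{Na}, and moves one of them in the centralizer of the other, a device familiar from the Motzkin--Taussky theorem \cite{MT}. Finally, we follow \cite{CK,Sa} in testing stability on the canonical quotients, in joining components by deforming ideals, and in computing tangent spaces with the local-to-global sequence for $\Ext$.

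\section{Generalities on sheaves on primitive multiple curves}\label{Gen}

This section fixes the notation and states the results that we quote. Sheaves are coherent, pure means pure of dimension one, and $\eta$ is the generic point of $X$.

\subsection{Coordinates, rank and degree}
A reference for this subsection is \cite{Dr}. By \emph{coordinates} at a closed point $P$ we mean generators $x,y$ of the maximal ideal of $\sO_{X,P}$ such that $y$ generates $\sN_P$. They identify the completion of $\sO_{X,P}$ with $\bK[[x,y]]/(y^n)$. For $0\le i<n$, the sheaf $\sN^i/\sN^{i+1}$ is the line bundle $\cC^i$ on $C$. The only ideals of $\sO_{X,\eta}$ are the powers of $\sN_\eta$.

The \emph{generalized rank} $\operatorname{R}(\sF)$ of a sheaf is the length of $\sF_\eta$. Its \emph{generalized degree} is $\Deg\sF=\chi(\sF)-\operatorname{R}(\sF)\chi(\sO_C)$, and (semi)stability refers to the slope $\Deg/\operatorname{R}$. Twisting by a line bundle $\sL$ adds $\operatorname{R}(\sF)\deg(\sL|_C)$ to $\Deg\sF$. Every integer occurs as $\deg(\sL|_C)$, because a coordinate $x$ at $P$ defines a Cartier divisor on $X$ whose restriction to $C$ is $P$.

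\subsection{Duality}
The local rings of $X$ are Gorenstein, so the following holds (see \cite[\S3.3]{BH}).

\begin{fact}\label{Gor}
If $\sF$ is pure, then $\SExt^1(\sF,\sO_X)=0$. If $\sT$ has finite length, then $\SExt^1(\sT,\sO_X)$ has the same length.
\end{fact}

For a finite subscheme $W$, dualizing $0\to\sI_W\to\sO_X\to\sO_W\to0$ therefore gives
\begin{equation}\label{chi}
\chi(\sI_W^\vee)=1-g_n+\length W .
\end{equation}

\subsection{The Simpson moduli space}
We use only general properties of $\M$. They can be found in \cite[Chapters 1, 2 and 4]{HL}; see \cite{La} for the construction in positive characteristic.

\begin{fact}\label{Simp}
Stability is an open condition in flat families, and the endomorphisms of a stable sheaf are scalars. The isomorphism classes of stable sheaves form an open subscheme $\M_s$ of the projective scheme $\M$, and $\M_s$ is a geometric quotient of an open subscheme of a Quot scheme. The tangent space to $\M$ at a stable sheaf $\sF$ is $\Ext^1(\sF,\sF)$.
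\end{fact}

\section{Generalized line bundles}\label{Glb}

Here we recall the indices and compute them for ideal sheaves.

\subsection{The indices}
Let $\sF$ be a generalized line bundle and let $\sF^{(j)}$ be the subsheaf annihilated by $\sN^j$. By purity $\sF$ embeds in its generic stalk, so $\sF^{(n-i)}$ consists of the sections whose germ at $\eta$ lies in $\sN^i_\eta\sF_\eta$. A subsheaf with pure quotient is determined by its generic stalk. Hence
\begin{equation}\label{quot}
\text{the pure quotients of $\sF$ are the sheaves }\sF/\sF^{(n-i)},\quad 1\le i\le n .
\end{equation}
For $0\le i<n$ put
\[
L_i=L_i(\sF)=\sF^{(n-i)}/\sF^{(n-i-1)} .
\]
This sheaf is pure, is annihilated by $\sN$ and has generic length one, so it is a line bundle on $C$. Multiplication gives maps $L_{i-1}\otimes\cC\to L_i$, which are isomorphisms at $\eta$.

\begin{defi}\label{Ind}
The \emph{$i$-th index} $b_i=b_i(\sF)$ is the length of the cokernel of the composite map $L_0\otimes\cC^i\to L_i$.
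\end{defi}

This cokernel is $\sF^{(n-i)}/(\sN^i\sF+\sF^{(n-i-1)})$, which is the torsion subsheaf of $(\sF/\sF^{(n-i-1)})|_{C_i}$. So the definition agrees with that of \cite[\S2]{Sa}. For $i=n-1$ the cokernel is $\sT(\sF)$. We have $0=b_0\le b_1\le\dots\le b_{n-1}$ and
\begin{equation}\label{deg}
\deg L_i=\deg L_0-i\delta+b_i,\qquad
\Deg\sF=n\deg L_0-\binom n2\delta+\sum_{i=1}^{n-1}b_i .
\end{equation}
Twisting by a line bundle does not change the indices.

\subsection{Jordan types}
Let $W\subset X$ be a finite subscheme. A generator $y$ of $\sN$ near $W$ acts on the vector space $H^0(\sO_W)$, with $y^n=0$.

\begin{defi}
The \emph{Jordan type} of $W$ is $c=(c_1,\dots,c_n)$, where $c_h$ is the number of Jordan blocks of $y$ of size $h$.
\end{defi}

Thus $\length W=\sum_h hc_h$. The type does not depend on $y$, since
\begin{equation}\label{blocks}
\length(\sN^i\sO_W/\sN^{i+1}\sO_W)=c_{i+1}+\dots+c_n\qquad(0\le i<n).
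\end{equation}

\begin{lemma}\label{Jordan}
If $W$ has Jordan type $c$, then $b_i(\sI_W)=c_1+\dots+c_i$ for $1\le i\le n-1$.
\end{lemma}

\begin{proof}
We have $\sI_W^{(n-i)}=\sI_W\cap\sN^i$. So $L_i(\sI_W)$ is a subsheaf of $\sN^i/\sN^{i+1}=\cC^i$, with quotient $\sN^i\sO_W/\sN^{i+1}\sO_W$. By \eqref{blocks} its degree is $-i\delta-(c_{i+1}+\dots+c_n)$. Now compare with \eqref{deg}.
\end{proof}

\section{Structure theorem}\label{Str}

The local part of Theorem \ref{A} is a direct consequence of Fact \ref{Gor}.

\begin{proof}[Proof of Theorem \ref{A}]
Let $P$ be a closed point with coordinates $x,y$, and put $A=\sO_{X,P}$ and $F=\sF_P$. The kernel $F^{(1)}$ of $y$ on $F$ is a stalk of $L_{n-1}$, so there is an isomorphism $F^{(1)}\to y^{n-1}A$. It extends to a map $F\to A$, because $\Ext^1_A(F/F^{(1)},A)=0$. This map is injective, since every non-zero submodule of $F$ meets the kernel of the nilpotent operator $y$. Its image $I_P\cong F$ contains $y^{n-1}$, and has finite colength because it has generic length $n$. Moreover
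\[
\sT(\sF)_P=F^{(1)}/y^{n-1}F\cong y^{n-1}A/y^{n-1}I_P\cong A/(I_P+yA).
\]
In particular $I_P=A$ for almost all $P$. So the ideals $I_P$ define a finite subscheme $W\subset C_{n-1}$, with the required intersection with $C$, such that $\sI_W$ and $\sF$ have isomorphic stalks.

Now let $\sF'$ and $\sF''$ be any generalized line bundles with isomorphic stalks. Embed both in the constant sheaf $\sO_{X,\eta}$. They coincide outside a finite set $S$. For $P\in S$, an isomorphism $\sF'_P\to\sF''_P$ extends to the generic stalks, so it is multiplication by a unit $u_P\in\sO_{X,\eta}$. Let $\sE$ be the invertible fractional ideal generated by $u_P$ at each $P\in S$ and by $1$ elsewhere. Then $\sF''=\sE\cdot\sF'\cong\sE\otimes\sF'$, which is the last assertion. Applied to $\sI_W$ and $\sF$, this gives $\sL$. Applied to two ideals $\sI_W$ and $\sI_{W'}$, it gives $\sI_{W'}=\sE\cdot\sI_W$; that is, $W$ and $W'$ differ by a Cartier divisor.
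\end{proof}

\section{Semistable generalized line bundles}\label{Stab}

As in \cite[\S3]{CK} and \cite[\S4]{Sa}, only $n-1$ quotients have to be tested.

\begin{proof}[Proof of Theorem \ref{B}]
The quotient $\sF/\sF^{(n-i)}$ has generalized rank $i$ and generalized degree $\sum_{j<i}\deg L_j$. By \eqref{quot} and \eqref{deg}, $\sF$ is semistable if and only if
\[
\frac1n\sum_{j=0}^{n-1}(b_j-j\delta)\le\frac1i\sum_{j=0}^{i-1}(b_j-j\delta)\qquad(1\le i\le n-1),
\]
and stable if and only if these inequalities are strict. Multiplying by $in$ and rearranging gives \eqref{ineq}.
\end{proof}

\section{The moduli space of generalized line bundles}\label{Mod}

In this section we prove Theorem \ref{C}. We first study finite subschemes of a given Jordan type, and then pass to $\M$ by the Abel map.

\subsection{Subschemes of fixed Jordan type}
Fix non-negative integers $c_1,\dots,c_n$ and put $m=\sum_h hc_h$. Let $H_c\subset\Hilb^m(X)$ be the locus of subschemes of Jordan type $c$. It is locally closed: by \eqref{blocks}, it is obtained by fixing the upper semicontinuous functions $\length(W\cap C_i)$. We give it the reduced structure. Let $H_c^\circ\subset H_c$ be the open subset where $W\cap C$ is geometrically reduced.

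Let $W$ be a closed point of $H_c^\circ$ and let $P\in W$. The stalk $\sI_{W,P}$ contains an element $x$ restricting to a uniformizer of $C$, and $\sO_{X,P}/(x)=\bK[y]/(y^n)$. So in suitable coordinates
\begin{equation}\label{simple}
\sI_{W,P}=(x,y^h)\quad\text{with }1\le h\le n .
\end{equation}
Such a point contributes one Jordan block, of size $h$. Hence each exponent $h$ occurs at exactly $c_h$ points of $W$.

\begin{prop}\label{Hilb}
The locus $H_c$ is irreducible of dimension $m$, and $H_c^\circ$ is non-empty.
\end{prop}

\begin{proof}
\emph{Step 1: $H_c^\circ$ is non-empty and irreducible of dimension $m$.}
Let $J_h\subset\Hilb^h(X)$ be the locus of subschemes with a single Jordan block. By \eqref{simple}, taking disjoint unions maps a non-empty open subset of $\prod_hJ_h^{c_h}$ onto $H_c^\circ$, with finite fibres. So it suffices to show that $J_h$ is irreducible of dimension $h$.

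Cover $X$ by open sets $U$ carrying functions $x,y$ such that $x-x(P)$ and $y$ are coordinates at each closed point $P\in U$. A member of $J_h$ supported in $U$ has ring $\bK[y]/(y^h)$. It is determined by its support $P$ and by the image
\[
x(P)+a_1y+\dots+a_{h-1}y^{h-1}
\]
of $x$ in this ring, and the $a_i\in\bK$ are arbitrary. This gives a bijective morphism from $U_{\mathrm{red}}\times\bA^{h-1}$ onto an open subset of $J_h$. These irreducible open subsets of dimension $h$ cover $J_h$, and any two of them meet.

\emph{Step 2: $H_c^\circ$ is dense in $H_c$.}
Given a closed point $W\in H_c$, we construct a flat deformation of $W$ over $\bK[[t]]$ whose generic fibre lies in $H_c^\circ$. The connected components of $W$ can be deformed separately. So assume that $W=\Spec V$ is supported at one point, with coordinates $x,y$, and regard $x$ and $y$ as commuting operators on $V$.

Decompose $V$ into Jordan blocks for $y$, say $r$ of them. Let $s$ be an operator acting on these blocks by $r$ distinct scalars. It commutes with $y$. Put
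\[
x_t=x+ts,\qquad B=\bK[[t]][x_t,y]\subset\operatorname{End}_{\bK[[t]]}(V[[t]]).
\]
The algebra $B$ is commutative. By Nakayama's lemma, $1\in V$ generates the faithful $B$-module $V[[t]]$. Hence $B\cong V[[t]]$ is finite and free over $\bK[[t]]$, and $B/tB=V$. Since $x_t$ is nilpotent modulo $t$, the substitution $x\mapsto x_t$, $y\mapsto y$ defines a homomorphism $\bK[[x,y]]/(y^n)\to B$. As $x_t$ and $y$ generate $B$, it embeds $\Spec B$ in $X\times\Spec\bK[[t]]$. This is a flat deformation of $W$.

The operator $y$ has not changed, so the generic fibre has Jordan type $c$. Its intersection with $C$ is the spectrum of
\[
(B/yB)[t^{-1}]\cong\bK((t))[T]/(f),
\]
where $f$ is the characteristic polynomial of $x+ts$ on the $r$-dimensional space $V/yV$. On this space $s$ has $r$ distinct eigenvalues. So the discriminant of $f$, a polynomial in $t$, has non-zero coefficient in degree $r(r-1)$. Thus $f$ is separable, and the generic fibre lies in $H_c^\circ$.
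\end{proof}

\subsection{Global geometry: irreducible components}

\begin{prop}\label{Abel}
Suppose $Z_b\neq\emptyset$. There are a line bundle $\sL$ and a Jordan type $c$, with $c_h=b_h-b_{h-1}$ for $h<n$, such that
\[
\alpha\colon H_c\to\M_s,\qquad W\mapsto\sI_W\otimes\sL,
\]
is a morphism with image $Z_b$. The set $Z_b$ is constructible and irreducible, of dimension $g_n$.
\end{prop}

\begin{proof}
Let $\sF\in Z_b$ and let $\sL$ be a line bundle. By Fact \ref{Gor}, the sheaf $\SHom(\sF,\sL)$ is an iterated extension of the following line bundles on $C$:
\[
\SHom_{\sO_X}(L_i,\sL)=L_i^{-1}\otimes\cC^{n-1}\otimes\sL|_C\qquad(0\le i<n).
\]
By \eqref{deg}, the degrees of the $L_i$ depend only on $D$ and $b$. We may therefore fix $\sL$, independently of $\sF$, so that all these line bundles have degree at least $2g_1$. They are then globally generated with vanishing $H^1$, and so the same holds for $\SHom(\sF,\sL)$.

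In particular, the maps $\sF\to\sL$ that are isomorphisms at $\eta$ form a non-empty open subset of $\Hom(\sF,\sL)$. By purity these are exactly the injective maps. Each of them identifies $\sF$ with $\sI_W\otimes\sL$ for a subscheme $W$ of length $m=\Deg\sL-D$. By Lemma \ref{Jordan}, the Jordan type $c$ of $W$ satisfies $c_h=b_h-b_{h-1}$ for $h<n$. The last entry $c_n$ is then determined by $m$, so $c$ depends neither on $\sF$ nor on the map.

Conversely, for each $W\in H_c$ the sheaf $\sI_W\otimes\sL$ has generalized degree $D$ and indices $b$, so it is stable by Theorem \ref{B}. The universal ideal sheaf is flat over $H_c$. Hence $\alpha$ is a morphism with image $Z_b$, and $Z_b$ is constructible and irreducible by Proposition \ref{Hilb}.

Two injections $\sF\to\sL$ have the same image if and only if they are proportional, because $\sF$ is stable. So the fibre of $\alpha$ over $\sF\cong\sI_W\otimes\sL$ is the image, under a bijective morphism, of a dense open subset of the projective space of lines in $\Hom(\sF,\sL)=H^0(\sI_W^\vee)$. Since $H^1(\sI_W^\vee)=0$, formula \eqref{chi} shows that this fibre has dimension $m-g_n$. As $\dim H_c=m$, we get $\dim Z_b=g_n$.
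\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\eqref{C1}]
If $Z_b\neq\emptyset$, then $b$ is admissible by \eqref{deg} and Theorem \ref{B}. Conversely, let $b$ be admissible, and let $W$ be any finite subscheme with $c_h=b_h-b_{h-1}$ for $h<n$. Then $\sI_W$ has indices $b$, and $\Deg\sI_W\equiv D\pmod n$ by \eqref{deg}. So a twist of $\sI_W$ by a line bundle belongs to $Z_b$.

The union $G$ of the $Z_b$ is open in $\M$. Indeed, a pure sheaf of generalized rank $n$ is a generalized line bundle if and only if its fibre at some point has dimension at most one. For a family on $X\times T$, the points where the fibre has dimension at most one form an open set, and its projection to $T$ is open. Now apply this to the Quot scheme of Fact \ref{Simp}.

There are finitely many admissible $b$, by \eqref{ineq} with $i=1$. So $G$ is a finite disjoint union of irreducible constructible sets of the same dimension $g_n$. Their closures are distinct, since each $Z_b$ contains a dense open subset of its closure. They are therefore the irreducible components of $\bar G$. As $G$ is open, these are the components of $\M$ that meet $G$.
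\end{proof}

Connectedness comes from one deformation, which shortens a Jordan block and lengthens another.

\begin{lemma}\label{Move}
Let $1\le i\le j\le n-1$, and let $x,y$ be coordinates at $P$. The ideals
\[
I_t=(x^2,\ xy^i,\ y^j-txy^{i-1}),\qquad t\in\bA^1,
\]
define a flat family of subschemes of $X$ supported at $P$. The Jordan blocks have sizes $i$ and $j$ for $t=0$, and sizes $i-1$ and $j+1$ for $t\ne0$ (a block of size zero is omitted).
\end{lemma}

\begin{proof}
Regard $I_t$ as an ideal of $\bK[[x,y]]$. Modulo $x^2$, it is spanned over $\bK[[y]]$ by its last two generators, because $xy^j$ is a multiple of $xy^i$. So the quotient ring is the $\bK[[y]]$-module with generators $1,x$ and relation matrix
\[
\begin{pmatrix}y^j&-ty^{i-1}\\0&y^i\end{pmatrix}.
\]
The determinant is $y^{i+j}$. The greatest common divisor of the entries is $y^i$ for $t=0$ and $y^{i-1}$ for $t\neq0$. This gives the sizes of the blocks. They are at most $n$, so $y^n\in I_t$ and the subschemes lie in $X$. Their length is constant, so the family is flat.
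\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\eqref{C2}]
Let $b$ be admissible, and put $c_h=b_h-b_{h-1}$ for $h<n$ and $c_n=0$. Suppose that $b_{n-1}\ge2$. Then $c$ has at least two blocks; choose two, of sizes $i\le j<n$. Add to the family of Lemma \ref{Move} a fixed subscheme, supported away from $P$, that realizes the remaining blocks. We get a flat family $W_t$ with $W_0$ of type $c$. As in the proof of \eqref{C1}, there is a line bundle $\sL$ with $\sI_{W_0}\otimes\sL\in Z_b$.

For $t\neq0$ the sheaves $\sI_{W_t}\otimes\sL$ all have the same indices $b'$, and for general $t$ they are stable because stability is open. So $b'$ is admissible and $Z_b$ meets the closure of $Z_{b'}$. Both sets are irreducible, so $Z_b\cup Z_{b'}$ is connected.

In passing from $b$ to $b'$, the non-negative integer $\sum_{h<n}h(n-h)c_h$ drops by $2(j-i+1)$. After finitely many steps we therefore reach an admissible vector whose last entry is at most $1$. Such a vector is a string of zeros followed by a string of ones. The number of ones lies between $0$ and $n-1$ and is congruent to $D+\binom n2\delta$ modulo $n$. So this vector does not depend on $b$, and all the $Z_b$ lie in one connected component of $G$.
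\end{proof}

\subsection{Local geometry: Zariski tangent space}
The tangent space can also be read off from the finite subscheme.

\begin{prop}\label{Tan}
If $\sF=\sI_W\otimes\sL$ is stable, with $W$ finite and $\sL$ a line bundle, then
\[
\dim\Ext^1(\sF,\sF)=g_n+\dim\Hom(\sI_W,\sO_W)-\length W .
\]
\end{prop}

\begin{proof}
Write $\sI=\sI_W$. We have $h^0(\SEnd(\sI))=1$, and $\SExt^1(\sI,\sI)$ has finite support. So the local-to-global sequence gives
\[
\dim\Ext^1(\sF,\sF)=1-\chi(\SEnd(\sI))+\chi(\SExt^1(\sI,\sI)).
\]
Apply $\SHom(\sI,-)$ to $0\to\sI\to\sO_X\to\sO_W\to0$. By Fact \ref{Gor}, this gives an exact sequence
\[
0\to\SEnd(\sI)\to\sI^\vee\to\SHom(\sI,\sO_W)\to\SExt^1(\sI,\sI)\to0 .
\]
Hence $\dim\Ext^1(\sF,\sF)=1-\chi(\sI^\vee)+\dim\Hom(\sI,\sO_W)$, and \eqref{chi} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\eqref{C3}]
By Propositions \ref{Hilb} and \ref{Abel}, the constructible set $\alpha(H_c^\circ)$ contains a dense open subset of $\bar Z_b$. So we may take $\sF=\sI_W\otimes\sL$ with $W\in H_c^\circ$.

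Consider a point of $W$ with ideal $I=(x,y^h)$ in $A=\bK[[x,y]]/(y^n)$. The relations between $x$ and $y^h$ are generated by the Koszul relation and by $y^{n-h}\cdot y^h=0$. The first imposes no condition on a homomorphism $I\to A/I=\bK[y]/(y^h)$. So the image of $x$ is arbitrary, and the image of $y^h$ is any element annihilated by $y^{n-h}$. Thus
\[
\dim\Hom(I,A/I)=h+\mu_h,\qquad\text{where }\mu_h=\min\{h,n-h\}.
\]
Since $\mu_n=0$, Fact \ref{Simp} and Proposition \ref{Tan} give
\[
\dim T_{\sF}\M=g_n+\sum_{h=1}^{n-1}\mu_h(b_h-b_{h-1})=g_n+\sum_{i=1}^{n-1}(\mu_i-\mu_{i+1})\,b_i .
\]
The coefficient $\mu_i-\mu_{i+1}$ is $1$ if $2i\ge n$, is $0$ if $2i=n-1$, and is $-1$ if $2i\le n-2$. This is the stated formula.
\end{proof}

\end{document}
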